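\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\modu}{\operatorname{mod}}

\begin{document}

\begin{center}
\bf ON THE EXACT ORDER OF THE LOGARITHMIC DERIVATIVE\\
OF A POLYNOMIAL ON A LEMNISCATE COMPONENT
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textit{Suppose that a component of the lemniscate $|P(z)|\le1$ of a polynomial of degree $n$ contains a zero $a$ of multiplicity $m$, and that $P'\ne0$ elsewhere in this component. Dubinin showed that $|(z-a)P'(z)/P(z)|\le n$ there. We replace $n$ by $\sqrt{mn}$ and determine the best bound, up to an absolute factor, for all $m$ and $n$. For a simple zero its order is $n^{3-2\sqrt2}$. For $\log m\sim\log n$ we find the exact asymptotics. Bounds of the same order hold without any assumption on the critical points if $a$ is the nearest zero in the component. Bibliography: 11 titles.}

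\begin{center}
{\bf\Large Introduction}
\end{center}

Throughout, $P$ is a nonconstant polynomial of degree at most $n$, and $E$ is a connected component of the lemniscate $|P(z)|\le1$. Call $E$ \textit{admissible} if every critical point of $P$ in $E$ is a zero of $P$. Such a component contains exactly one zero $a$; let $m$ be its multiplicity. Motivated by a question of Sheil-Small [1, 10.3.2] on inverse branches, Dubinin [2] proved that on an admissible component
$$
\left|\frac{(z-a)P'(z)}{P(z)}\right|\le n.\eqno(1)
$$
His extremal polynomial $cz^n$ has $m=n$, whereas Sheil-Small's question concerns $m=1$. We ask what should stand on the right of (1) for a given $m$.

Put $\theta_0=\sqrt2-1$, and for $0\le\theta\le\theta_0$ write
$$
p=\frac{(1+\theta)^2}2,\qquad q=\frac{(1-\theta)^2}2 .
$$
For real $1\le m\le n$ define
$$
\Phi(n,m)=\min_{0\le\theta\le\theta_0}m^pn^q=
\begin{cases}
m\,n^{3-2\sqrt2},& m\le n^{\sqrt2-1},\\[2mm]
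\exp\dfrac{2\log m\,\log n}{\log m+\log n},& m> n^{\sqrt2-1}.
\end{cases}\eqno(2)
$$
The minimum is attained at $\theta=\theta_0$ in the first case and at $\theta=\log(n/m)/\log(nm)$ in the second. Note that $m\le\Phi(n,m)\le\sqrt{mn}$.
\smallskip

\textbf{Theorem 1.} \textit{If $E$ is admissible and its zero $a$ has multiplicity $m$, then}
$$
\left|\frac{(z-a)P'(z)}{P(z)}\right|\le\min\{\sqrt{mn},\ 3\,\Phi(n,m)\},\qquad z\in E\setminus\{a\}.\eqno(3)
$$

This is smaller than the bound (1) whenever $m<n$. Let $M(n,m)$ be the supremum of the left-hand side of (3) over all $P$, $E$, $z$ with the given $n$ and $m$. The next theorem shows that (3) has the right order in the whole range.
\smallskip

\textbf{Theorem 2.} \textit{There is an absolute constant $c>0$ such that
$$
c\,\Phi(n,m)\le M(n,m)\le3\,\Phi(n,m),\qquad 1\le m\le n.
$$
Moreover, $M(n,m)/\Phi(n,m)\to1$ if $n\to\infty$ and $\log m/\log n\to1$.}
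\smallskip

In particular, $M(n,m)\sim\sqrt{mn}$ if $\log(n/m)=o(\sqrt{\log n})$. The components that give the lower bound are modelled on a domain with a corner of interior angle $\pi(1+\theta)$. For a simple zero the best angle is $\pi\sqrt2$. We do not determine the exact value of $M(n,m)$ for $m<n$, and the factor $3$ is not optimal.

An example in [2] shows that (1) may fail on a component that is not admissible. The hypothesis can nevertheless be dropped if the distance is measured to the nearest zero in $E$.
\smallskip

\textbf{Theorem 3.} \textit{Let $E$ be an arbitrary component, and let $a_1,\dots,a_m$ be the zeros of $P$ in $E$, listed with multiplicities. Then, at all other points $z\in E$,
$$
\left|\frac{P'(z)}{P(z)}\right|^2\le n\sum_{j=1}^m\frac1{|z-a_j|^2},\qquad
\min_j|z-a_j|\left|\frac{P'(z)}{P(z)}\right|\le C\,\Phi(n,m),
$$
where $C$ is an absolute constant.}
\smallskip

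The case $m=1$ of Theorems 1 and 2 improves the bound $1/n$ obtained in [2] for inverse branches.
\smallskip

\textbf{Corollary.} \textit{If $P'\neq0$ on $E$, then the branch $f$ of $P^{-1}$ with values in $E$ satisfies
$$
\left|\frac{wf'(w)}{f(w)-a}\right|\ge\frac1{3\,n^{3-2\sqrt2}},\qquad 0<|w|\le1 .
$$
The exponent $3-2\sqrt2=0.1715\ldots$ cannot be decreased.}
\smallskip

Further inequalities for admissible components are given by Dubinin in [3], which we know only from its abstract and from the account in [5]. Eremenko [4] and Jatar and Ng [5] estimate $|P'|$ multiplied by the capacity of $E$ instead of $|z-a|$; their bounds have order $n^2$.

The theorems are proved in \S2, without the symmetrization of functions used in [2]. The upper bounds rest on the classical principle that two disjoint domains cannot both have large harmonic measure near one point (see [6], and compare [7] for lemniscates). We apply it at the scale where the exterior Green function is of order $1/n$, a device familiar from Markov-type inequalities [8]. The examples are built by the standard method of cutting off a holomorphic function and solving a $\bar\partial$-equation with a suitable weight.

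\begin{center}
{\bf\Large \S1. Auxiliary estimates and constructions}
\end{center}

If $\partial E$ contains no critical points, then $E$ is the closure of a Jordan domain $\Omega$ with analytic boundary, and
$$
-\log|P(z)|=\sum_{j=1}^m g_\Omega(z,a_j),\qquad z\in\Omega,\eqno(4)
$$
where $g_\Omega$ is the Green function. By the Riemann--Hurwitz formula, $\Omega$ contains $m-1$ critical points, of which $l$ distinct zeros account for $m-l$. This is why an admissible component has only one zero.

Let $E_0$ be a nondegenerate continuum, and let $g$ be the Green function, with pole at $\infty$, of the unbounded component of its complement. Extended by zero, $g$ is continuous in $\mathbb C$. The Bernstein--Walsh inequality [9, Theorem 5.5.7] states that every polynomial $Q$ of degree at most $n$ satisfies
$$
|Q(z)|\le e^{ng(z)}\max_{E_0}|Q|,\qquad z\in\mathbb C.\eqno(5)
$$

We normalize the modulus of a ring by $\modu\{1<|z|<R\}=\log R$. Let $\mu(r)$ be the modulus of the unit disk slit along $[0,r]$. This function decreases, and (see [10, Ch.~II, \S2])
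$$
\mu(r)\,\mu\Bigl(\frac{1-r}{1+r}\Bigr)=\frac{\pi^2}2,\qquad
\log\frac{4\sqrt{1-r^2}}r\le\mu(r)\le\log\frac4r .
$$
Put $\nu(x)=\mu(\tanh(x/2))$ for $x>0$. Then $4/\sinh(x/2)\le e^{\nu(x)}\le4\coth(x/2)$, and therefore
$$
\mu(e^{-x})=\frac{\pi^2}{2\nu(x)},\qquad \Bigl|\nu(x)-\log\frac8x\Bigr|\le\frac{x^2}{12}.\eqno(6)
$$
A simply connected domain $\Omega$ slit along the hyperbolic segment joining $z$ and $a$ is a ring of modulus $\mu(e^{-g_\Omega(z,a)})$. Finally, since $\sqrt p+\sqrt q=\sqrt2$, the Cauchy--Schwarz inequality gives, for positive numbers,
$$
\frac1{x_1}+\frac1{x_2}\le\frac2x\quad\Longrightarrow\quad x\le px_1+qx_2 .\eqno(7)
$$

\textbf{Lemma 1.} \textit{Let $\Omega_1\ni0$ and $\Omega_2\ni\infty$ be disjoint Jordan domains, and let $z_j=e^{\xi_j}\in\Omega_j$, $j=1,2$, where $|\xi_1-\xi_2|\le2t$. Then}
$$
\nu(t)\le p\,\nu\bigl(g_{\Omega_1}(z_1,0)\bigr)+q\,\nu\bigl(g_{\Omega_2}(z_2,\infty)\bigr).
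$$

\textit{Proof.} Denote the two values of the Green functions by $g_1,g_2$. Slit $\Omega_1$ along the hyperbolic segment from $0$ to $z_1$, and $\Omega_2$ along that from $z_2$ to $\infty$. The two rings so obtained are disjoint, and each separates the slits. By Gr\"otzsch's superadditivity of the modulus, the complement $\mathscr G$ of the slits satisfies $\modu\mathscr G\ge\mu(e^{-g_1})+\mu(e^{-g_2})$.

Teichm\"uller's theorem [10, Ch.~II, \S1] states that a ring separating $0,w_1$ from $w_2,\infty$ has modulus at most $2\mu\bigl((1+|w_2/w_1|)^{-1/2}\bigr)$. Apply it with the origin moved to $z_1$. Since $1+|z_2-z_1|/|z_1|\le e^{2t}$, we get $\modu\mathscr G\le2\mu(e^{-t})$. Now use (6) and (7). The lemma follows.
\smallskip

For $K>1$ put
$$
\rho(K)=\int_0^{1/K}K\,\frac{1-Kr}{K-r}\,dr=K\bigl[1+(K^2-1)\log(1-K^{-2})\bigr].
$$
Then $0<\rho(K)<1$, and $\rho(K)\to1$ as $K\to1$. The next lemma is a classical estimate of Landau's type.
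\smallskip

\textbf{Lemma 2.} \textit{Let $F$ be holomorphic for $|\xi|\le t$, with $|F'(0)|=M>0$ and $|F'|\le KM$. Then in the disk $|w-F(0)|<\rho(K)Mt$ there is a branch of $F^{-1}$ that sends $F(0)$ to $0$ and has modulus less than $t/K$.}
\smallskip

\textit{Proof.} We may take $t=1$, $F(0)=0$, $F'(0)=1$. The Schwarz lemma, applied to $F'/K$, gives ${\rm Re}\,F'(\xi)\ge K(1-Kr)/(K-r)$ for $|\xi|=r$. So ${\rm Re}\,F'>0$ in the disk $|\xi|<1/K$, and $F$ is univalent there. Integration along radii gives $|F|\ge\rho(K)$ on the boundary of this disk, and the lemma follows.
\smallskip

We turn to the construction of examples. Fix $0<\eta\le1$. In the rest of this section, the positive constants $c,C$ and the terms $O(1)$ depend only on $\eta$, and $k$ is an integer exceeding a sufficiently large $k_0(\eta)$. For $0\le\theta\le\theta_0$ put
$$
\alpha=1-\theta,\qquad\beta=1+\theta,\qquad\delta=k^{-\beta},\qquad N=k^{\beta/\alpha},
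$$
so that $1/2<\alpha\le1\le\beta<3/2$. Write each point $z\ne1$ of the sphere as
$$
z=\tanh^2\frac s2,\qquad s=\pm\sigma+i\tau,\quad\sigma\ge0,\quad0\le\tau\le\pi ;
$$
equivalently, $\cosh s=(1+z)/(1-z)$. We shall use the following functions of $z$:
$$
y=\tau-\frac{\pi\beta}2,\qquad r=\frac{e^{-\sigma}}\delta,\qquad R=\frac{|z-1|}\delta .
$$
The Jordan curve $\Gamma=\{y=0\}\cup\{1\}$ separates $\Omega=\{y<0\}\ni0$ from $\Omega^*=\{y>0\}\ni\infty$. The functions
$$
\varphi(z)=\tanh^2\frac s{2\beta},\qquad\psi(z)=\coth^2\frac{\pi i-s}{2\alpha}
$$
map $\Omega$ and $\Omega^*$ conformally onto $|w|<1$ and $|w|>1$, with $\varphi(0)=0$ and $\psi(\infty)=\infty$. The function $\varphi$ is holomorphic in $\mathbb C\setminus[1,\infty)$. Put $g=\log|\psi|$ in $\Omega^*$ and $g=0$ elsewhere, and let
$$
D=\{y\le\eta/2\},\qquad S=\{\eta/4\le y\le\eta/2\}.
$$

From $1-z=\cosh^{-2}(s/2)$ we find
$$
|z-1|=\frac2{\cosh\sigma+\cos\tau},\qquad|\arg(1-z)|\le\tau,\qquad
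|\nabla y|=\frac1{|z|^{1/2}|z-1|},\eqno(8)
$$
the last formula being valid for $0<\tau<\pi$. Also, $|z|\ge1$ if $y\ge0$. In $D$ we have $\tau\le3\pi/4+1/2<\pi$. Hence $D$ is bounded, $r\le R$ everywhere, $R\le Cr$ in $D$, and $R\le14r$ on $\Gamma\setminus\{1\}$. Next,
$$
\log|\varphi|=2\artanh\Bigl(\frac Ak\sin\frac y\beta\Bigr),\qquad
\log|\psi|=2\artanh\Bigl(\frac BN\sin\frac y\alpha\Bigr),\eqno(9)
$$
where
$$
A=\frac k{\cosh(\sigma/\beta)}=\frac{2r^{1/\beta}}{1+e^{-2\sigma/\beta}},\qquad
B=\frac N{\cosh(\sigma/\alpha)}=\frac{2r^{1/\alpha}}{1+e^{-2\sigma/\alpha}}.
$$
Observe that $A\le B$ if $r\ge1$. Formulas (9) imply
$$
k\bigl|\log|\varphi|\bigr|\le C\ \text{ in }\Omega\cap\{R\le100\},\qquad Ng\le C\ \text{ for }R\le100,\eqno(10)
$$
$$
c\,yR^{1/\alpha}\le Ng\le C\,yR^{1/\alpha}\quad\text{for }0\le y\le\eta/2.\eqno(11)
$$

Let $m$ be an integer with $1\le m\le k/(1+\eta)$. Since $\artanh x\le(1+\eta)x$ for $0\le x\le\eta/2$, we have $m\log|\varphi|\le2A\sin(y/\beta)$ for $0\le y\le\eta/2$. The right-hand side is at most $4$ if $r\le1$, and at most $2B\sin(y/\alpha)\le Ng$ if $r\ge1$. Moreover, in $D$,
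$$
|\varphi-1|=\frac2{\cosh(\sigma/\beta)-\sin(y/\beta)}\le\frac{4A}k\le\frac{8R^{1/\beta}}k .
$$
Consequently,
$$
|\varphi^m-1|\le m|\varphi-1|\max\{1,|\varphi|\}^m\le C\,\frac mk\,R^{1/\beta}e^{Ng}\quad\text{in }D.\eqno(12)
$$

\textbf{Lemma 3.} \textit{There is a subharmonic function $u$ in $\mathbb C$ such that}

(a) \textit{$u\le(1+\eta)Ng-3\log(1+R)+C$ on $D\cup\{R\le2\}$;}

(b) \textit{$u\ge(1+\eta)Ng-3\log(1+R)-C$ on $S$;}

(c) \textit{$u-k\log|z|$ is bounded near $0$, and $u-((1+\eta)N-3)\log|z|$ is bounded near $\infty$.}
\smallskip

\textit{Proof.} Let $u_0=k\log|\varphi|$ in $\Omega$ and $u_0=Ng$ elsewhere. By (9), the one-sided derivatives of $u_0$ with respect to $y$ on $\Gamma\setminus\{1\}$ are $2A/\beta$ from $\Omega$ and $2B/\alpha$ from $\Omega^*$. The jump is nonnegative where $r\ge1$, so $u_0$ is subharmonic for $R>14$.

By (10), there is $b=b(\eta)>0$ such that $|u_0|\le b/2$ for $R\le100$. The function $U=u_0+b\log(R/40)$ is negative for $R\le20$ and positive for $80\le R\le100$. Put $u_1=\max\{U,0\}$ for $R\le100$ and $u_1=U$ for $R>100$. Then $u_1$ is subharmonic in $\mathbb C$, and $u_1=u_0+b\log(1+R)+O(1)$.

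We now remove the logarithmic term. Put $L=2(b+3)/\eta$, and let $\zeta\in(1,\infty)$ be the point at which $r=L$. By (8), $R(\zeta)=4L/(1-L\delta)^2$, so $6\le R(\zeta)\le C$. Let $G=g_{\Omega^*}(\cdot,\zeta)$, extended by zero, and set
$$
u_2=\eta Ng-(b+3)G-(b+3)\log\frac{|z-\zeta|}\delta .
$$
The singularities at $\zeta$ cancel, so $u_2$ is harmonic off $\Gamma$. In the variable $w=\psi(z)$, the radial derivative of $g$ on $|w|=1$ equals $1$, while that of $G$ equals
$$
\frac{\psi(\zeta)^2-1}{|w-\psi(\zeta)|^2}\le\frac{\psi(\zeta)+1}{\psi(\zeta)-1}
=\cosh\frac{\sigma(\zeta)}\alpha=\frac N{B(\zeta)}\le\frac NL=\frac{\eta N}{2(b+3)} .
$$
Thus $\eta Ng-(b+3)G$ is continuous and nonnegative near $\Gamma$ and vanishes on $\Gamma$. It therefore satisfies the sub-mean inequality at the points of $\Gamma$, and $u_2$ is subharmonic in $\mathbb C$.

Take $u=u_1+u_2$. Property (c) is immediate. By the second formula in (8) and the bounds for $R(\zeta)$, we have $c(1+R)\le|z-\zeta|/\delta\le C(1+R)$ on $D\cup\{R\le2\}$. On this set, then,
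$$
u=u_0+\eta Ng-(b+3)G-3\log(1+R)+O(1).
$$
Since $u_0\le Ng$ and $G\ge0$, we get (a). As a function of $s$, $G$ is the sum of two Green functions of the strip $|{\rm Im}\,s-\pi|<\pi\alpha/2$ with poles on its midline. Each is at most $\artanh\sin(y/\alpha)$, and $y/\alpha\le1$ on $S$. So $G\le C$ on $S$, which gives (b) and completes the proof.
\smallskip

We shall use H\"ormander's theorem [11, Theorem 4.4.2] in the following form, where integrals are taken over $\mathbb C$ with respect to area. If $u$ is subharmonic in $\mathbb C$ and $\int|f|^2e^{-2u}<\infty$, then the equation $\partial v/\partial\bar z=f$ has a solution $v\in L^2_{\rm loc}$ with $\int|v|^2e^{-2u}(1+|z|^2)^{-2}\le\int|f|^2e^{-2u}$.
\smallskip

\textbf{Lemma 4.} \textit{For every integer $m$ with $1\le m\le k/(1+\eta)$, there is a polynomial $P$ of degree at most $(1+\eta)N$ such that}
$$
|P-\varphi^m|\le C\,\frac mk\,|\varphi|^k\quad\text{\it in }\Omega .
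$$

\textit{Proof.} Take a smooth function $0\le\chi\le1$, depending only on $\eta$, with $\chi(y)=1$ for $y\le\eta/4$ and $\chi(y)=0$ for $y\ge\eta/2$. Put $H=\chi(y)(\varphi^m-1)$ in $D$ and $H=0$ elsewhere. The function $f=\partial H/\partial\bar z$, defined for $z\ne1$, vanishes off $S$. On $S$, relations (8), (11), (12) and Lemma 3(b) give
$$
|f|e^{-u}\le\frac{Cm}{k\delta}\,R^{1/\beta-1}(1+R)^3\exp(-cR^{1/\alpha}).
$$
Hence $\int|f|^2e^{-2u}\le C(m/k)^2$. H\"ormander's theorem, applied in the variable $(z-1)/\delta$, yields $v$ with $\partial v/\partial\bar z=f$ and
$$
\int|v|^2e^{-2u}(1+R^2)^{-2}\le C(\delta m/k)^2.\eqno(13)
$$

The function $P=1+H-v$ is holomorphic for $z\ne1$ and square integrable near $1$, so it is entire. Near $\infty$ we have $v=1-P$. By (13) and Lemma 3(c), $P$ is a polynomial of degree at most $(1+\eta)N$. For $y<\eta/4$ the function $v=\varphi^m-P$ is holomorphic. Since $|v|^2|z|^{-2k}$ is integrable near $0$, it vanishes there to order at least $k$. By the maximum principle for $(\varphi^m-P)/\varphi^k$, it remains to prove that $|\varphi^m-P|\le Cm/k$ at each point $z_*\in\Gamma$. Write $R_*=R(z_*)$.

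Suppose that $R_*\le1$. In the disk $|z-z_*|<\delta$ we have $u\le C$ and $|H|\le Cm/k$, by (10), (12) and Lemma 3(a). The mean value inequality for $P-1=H-v$, together with (13), gives $|P(z_*)-1|\le Cm/k$. By (12), also $|\varphi^m(z_*)-1|\le Cm/k$.

Suppose that $R_*>1$, and let $\Delta$ be the disk $|z-z_*|<\eta\delta/(20R_*)$. In $\Delta$ we have $|z|\ge1/2$ and $R_*/2\le R\le2R_*$, so (8) gives $|y|<\eta/(4R_*^2)$. Thus $v=\varphi^m-P$ is holomorphic in $\Delta$. Since $1/\alpha<2$, it follows from (11) that $Ng\le C$ in $\Delta$. By Lemma 3(a), $e^{2u}(1+R^2)^2\le CR_*^{-2}$ there. Hence, by (13),
$$
|v(z_*)|^2\le\frac{CR_*^2}{\delta^2}\int_\Delta|v|^2\le C(m/k)^2 ,
$$
and the lemma follows.
\smallskip

\textbf{Lemma 5.} \textit{If $1\le m\le k/(1+\eta)$ and $n\ge(1+\eta)N$, then}
$$
M(n,m)\ge(1+\eta)^{-1}e^{-C\theta}\,m\,k^\theta .
$$

\textit{Proof.} For the polynomial of Lemma 4, write $P(\varphi^{-1}(w))=w^m(1+\varepsilon(w))$. Since $k-m\ge\eta k/2$, we have $|\varepsilon(w)|\le C(m/k)|w|^{\eta k/2}$. Choose $T=T(\eta)>1$ so that $|\varepsilon(w)|\le\eta m/(10k)$ for $|w|\le e^{-(T-1)/k}$. Cauchy's estimate gives $|w\varepsilon'(w)|\le\eta m/10$ for $|w|\le e^{-T/k}$. In the latter disk, therefore,
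$$
\bigl|\log|1+\varepsilon|\bigr|<\frac m{2k},\qquad
\Bigl|m+\frac{w\varepsilon'}{1+\varepsilon}\Bigr|\ge\Bigl(1-\frac\eta9\Bigr)m\ge\frac m{1+\eta}.\eqno(14)
$$
So $P$ has a zero of multiplicity $m$ at the origin, and $P'\ne0$ at the other points of $\Omega$ where $|\varphi|\le e^{-T/k}$.

The polynomial $\widetilde P=e^{m(T+1/2)/k}P$ satisfies $|\widetilde P|>1$ where $|\varphi|=e^{-T/k}$, and $|\widetilde P|<1$ where $|\varphi|\le e^{-(T+1)/k}$. Hence the component of $\{|\widetilde P|\le1\}$ containing $0$ is admissible, and it contains the point $z_0$ with $\varphi(z_0)=e^{-(T+1)/k}$. This point corresponds to a real $s>0$ with $(T+1)/k=4\artanh e^{-s/\beta}\ge4e^{-s/\beta}$. Thus
$$
\frac{z_0\varphi'(z_0)}{\varphi(z_0)}=\frac{\sinh s}{\beta\sinh(s/\beta)}\ge\frac{e^{\theta s/\beta}}\beta\ge e^{-\theta}\Bigl(\frac{4k}{T+1}\Bigr)^\theta .
$$
Multiplying this by the second inequality in (14), we obtain the required bound for $|z_0\widetilde P'(z_0)/\widetilde P(z_0)|$.

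\begin{center}
{\bf\Large \S2. Proofs of the theorems}
\end{center}

\textit{Proof of Theorem 1.} The function $(z-a)P'(z)/P(z)$ is holomorphic on $E$ and equals $m$ at $a$. Its modulus attains its maximum $M\ge1$ at a point $z_0\in\partial E$. After an affine change of the variable and a rotation of $P$, we may assume that $a=0$, $z_0=1$ and $P(1)=1$. Then $|P'(1)|=M$, and $|zP'(z)|\le M$ on $E$.

Fix $\kappa>0$ and put
$$
K=e^\kappa,\qquad\rho=\rho(K),\qquad\lambda=\frac{1+K^{-1}}2,\qquad h=\frac{K-1}\rho .
$$
Let $g$ be the Green function of the exterior of $E$, as in (5). Choose $t>0$ so that $\max_{|\xi|\le t}g(e^\xi)=\kappa/n$, and let this maximum be attained at $\xi_2$. Apply (5) to $P$ and to $zP'$. The function $F(\xi)=P(e^\xi)$ then satisfies $|F|\le K$ and $|F'|\le KM$ for $|\xi|\le t$.

By Lemma 2, $F$ has an inverse branch $\Xi$ in the disk $|w-1|<x$, where $x=\rho Mt$, with $\Xi(1)=0$ and $|\Xi|<t/K$. Since $|F|\le K$, we have $x\le K-1\le\kappa K$. In particular, each of the numbers $t,x,\kappa$ is at most $h$.

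The arc $\{e^{\Xi(w)}:e^{-x}\le w\le1\}$ lies in the lemniscate and contains $z_0$, so it lies in $E$. Put $\xi_1=\Xi(e^{-x})$. By (4), the Green function of the interior of $E$ with pole $0$ equals $x/m$ at $e^{\xi_1}$. Also $|\xi_1-\xi_2|\le2\lambda t$. Lemma 1 gives $\nu(\lambda t)\le p\,\nu(x/m)+q\,\nu(\kappa/n)$, and by (6),
$$
\log\frac8{\lambda t}\le p\log\frac{8m}x+q\log\frac{8n}\kappa+\frac{h^2}4 .
$$
Substitute $t=x/(\rho M)$. Since $p\le1$, we have $x^{1-p}\le(\kappa K)^{1-p}$; this is where the restriction $\theta\le\theta_0$ is needed. As $p+q=1+\theta^2$, we arrive at
$$
M\le\frac\lambda\rho\,e^{h^2/4}K^{1-p}\Bigl(\frac8\kappa\Bigr)^{\theta^2}m^pn^q,\qquad0\le\theta\le\theta_0,\quad\kappa>0.\eqno(15)
$$

Taking $\theta=0$ and letting $\kappa\to0$, we get $M\le\sqrt{mn}$.

Now take $\kappa=1/10$. Then $\rho>0.687$, $\lambda<0.953$ and $h<0.154$, so that $\log(\lambda/\rho)<0.328$ and $h^2/4<0.006$. The function $(1-p)/10+\theta^2\log80$ is convex in $\theta$. At the endpoints it equals $0.05$ and $(3-2\sqrt2)\log80<0.752$. The factor in front of $m^pn^q$ in (15) is therefore less than $e^{1.086}<3$. Minimizing over $\theta$, we get $M\le3\Phi(n,m)$. This proves Theorem~1.
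\medskip

\textit{Proof of Theorem 2.} Fix $0<\eta\le1$, let $n\ge n_0(\eta)$ be large, and put
$$
m_1=\max\{m,n^{\theta_0}\},\qquad\theta_1=\frac{\log(n/m_1)}{\log(nm_1)},\qquad
k=\lceil(1+\eta)m_1\rceil,\qquad N=\frac n{1+\eta}.
$$
Then $k_0(\eta)<k\le(1+\eta)^2m_1$. Since $(1-\theta_0)/(1+\theta_0)=\theta_0$, the number $\theta_1$ lies in $[0,\theta_0]$ and is the minimum point in (2). Also $\Phi(n,m)/m=\Phi(n,m_1)/m_1$. We claim that
$$
M(n,m)\ge(1+\eta)^{-4}e^{-C(\eta)\theta_1}\,\Phi(n,m).\eqno(16)
$$

If $k>N$, then $\Phi(n,m)/m\le\sqrt{n/m_1}\le(1+\eta)^{3/2}$. The polynomial $z^m$ shows that $M(n,m)\ge m$, and (16) follows.

If $k\le N$, put $\theta=\log(N/k)/\log(Nk)$. Then $0\le\theta\le\theta_1$ and $N=k^{(1+\theta)/(1-\theta)}$, so Lemma 5 applies. Since $k^{1+\theta}=k^pN^q$, we have
$$
mk^\theta=\frac mk\,k^pN^q\ge\frac m{(1+\eta)^3m_1}\,m_1^pn^q\ge\frac{\Phi(n,m)}{(1+\eta)^3},
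$$
and (16) follows again.

With $\eta=1$, inequality (16) gives $M(n,m)\ge c\,\Phi(n,m)$ for $n\ge n_0(1)$. For smaller $n$, use $M(n,m)\ge m\ge\Phi(n,m)/\sqrt n$. The upper bound is contained in Theorem~1.

Finally, let $n\to\infty$ and $\log m/\log n\to1$, so that $\theta_1\to0$. Since $\eta$ is arbitrary, (16) gives $\liminf M(n,m)/\Phi(n,m)\ge1$. Inequality (15) with $\theta=\theta_1$ gives $\limsup M(n,m)/\Phi(n,m)\le(\lambda/\rho)e^{h^2/4}K^{1/2}$, and the right-hand side tends to $1$ as $\kappa\to0$. This proves Theorem~2.
\medskip

\textit{Proof of Theorem 3.} Call $z_0\in E$ regular if $0<|P(z_0)|<1$ and no critical value of $P$ has modulus $|P(z_0)|$. Regular points are dense in $E$. Given such a point, put $Q=P/P(z_0)$. The component $E'\subset E$ of $\{|Q|\le1\}$ containing $z_0$ is the closure of a Jordan domain $\Omega$ with analytic boundary, and (4) holds for $Q$ and the zeros lying in $\Omega$.

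It suffices to prove the first inequality at a regular point $z_0$. For $a_j\in\Omega$ let $b_j=|\nabla g_\Omega(z_0,a_j)|$, and let $b$ be the corresponding quantity for the exterior of $E'$ with pole $\infty$. Taking normal derivatives in (4) and (5), we get
$$
|Q'(z_0)|=\sum_{a_j\in\Omega}b_j,\qquad|Q'(z_0)|\le nb .
$$
Apply Lemma 1, with $\theta=0$ and the origin at $a_j$, to the points $a_j+(z_0-a_j)e^{\mp t\omega}$. Here $|\omega|=1$, and $(z_0-a_j)\omega$ is directed along the outer normal. Letting $t\to0$ and using (6), we obtain $b_jb\,|z_0-a_j|^2\le1$. Hence
$$
\left|\frac{P'(z_0)}{P(z_0)}\right|^2\le n\sum_{a_j\in\Omega}b_jb\le n\sum_{j=1}^m\frac1{|z_0-a_j|^2}.
$$

For the second inequality, put $d(z)=\min_j|z-a_j|$. We have just seen that $d\,|P'/P|$ is bounded on $E$. Choose a regular point $z_0$ at which its value $M$ is at least half of its supremum. We may assume that $z_0=0$ and $d(0)=1$, so that $|Q'(0)|=M$.

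Let $E_0$ be the component of $E'\cap\{|z|\le1/2\}$ containing $0$. Since $E'$ contains a zero of $P$, the continuum $E_0$ reaches the circle $|z|=1/2$. On $E_0$ we have $d\ge1/2$ and $|Q|\le1$, whence $|Q'|\le4M$. Let $\Omega_2$ be the component of $\overline{\mathbb C}\setminus E_0$ containing $\infty$, with Green function $g$. Choose $t$ so that $\max_{|z|\le t}g=1/n$, and let this maximum be attained at $z_2$.

By (5), $|Q|\le e$ and $|Q'|\le4eM$ for $|z|\le t$. As in the proof of Theorem 1, Lemma 2 shows that $x:=\rho(4e)Mt\le e-1$. It also provides an arc $\ell\subset E'\cap\{|z|<t\}$ joining $0$ to a point $z_1$ with $Q(z_1)=e^{-x}$. If $t\ge1/2$, then $M$ is bounded by an absolute constant, and we are done. Let $t<1/2$, so that $\ell\subset E_0$. By (4), some zero $a\in\Omega$ satisfies $g_\Omega(z_1,a)\ge x/m$.

Slit $\Omega$ along the hyperbolic segment from $z_1$ to $a$, and $\Omega_2$ along that from $z_2$ to $\infty$. Call the resulting rings $\mathscr G_1$ and $\mathscr G_2$. Put $\mathscr A=\{t<|z|<1/2\}$ and $\Lambda=\log(1/(2t))$.

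A Jordan curve separating the boundary components of $\mathscr G_1$ meets $\ell$. It also leaves the disk $|z|\le1/2$, because it surrounds $a$. Following it in both directions from a point of $\ell$, we find two crossings of $\mathscr A$ that lie in $E_0$. A Jordan curve separating the boundary components of $\mathscr G_2$ meets the segment $[0,z_2]$ and surrounds $E_0$. So it contains two crossings of $\mathscr A$ that avoid $E_0$.

Use the metric $|dz|/|z|$ on $\mathscr A\cap E_0$ for the first family of curves, and on $\mathscr A\setminus E_0$ for the second. All the curves have length at least $2\Lambda$, and the two areas add up to $2\pi\Lambda$. The separating curves of a ring $\mathscr G$ have extremal length $2\pi/\modu\mathscr G$. Hence, by (6),
$$
\frac{\pi^2}{2\nu(x/m)}+\frac{\pi^2}{2\nu(1/n)}\le\modu\mathscr G_1+\modu\mathscr G_2\le2\pi\,\frac{2\pi\Lambda}{(2\Lambda)^2}=\frac{\pi^2}\Lambda .
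$$
By (7), $\Lambda\le p\,\nu(x/m)+q\,\nu(1/n)$. Since $\Lambda=\log(\rho(4e)M/(2x))$, estimate (6) gives $M\le Cx^{1-p}m^pn^q$ with an absolute constant $C$. It remains to note that $x^{1-p}\le e-1$ and to minimize over $\theta$. This proves Theorem~3.

\begin{center}
{\bf\Large References}
\end{center}

\begin{enumerate}
\item T. Sheil-Small, \textit{Complex Polynomials}, Cambridge Univ. Press, Cambridge (2002).
\item V. N. Dubinin, ``On the lemniscate components containing no critical points of a polynomial except for its zeros'', \textit{J. Math. Sci.}, \textbf{178}, No.~2, 158--162 (2011); arXiv:1204.1404.
\item V. N. Dubinin, ``Some inequalities for polynomials and rational functions associated with a lemniscate'', \textit{Zap. Nauchn. Sem. POMI}, \textbf{404}, 83--99 (2012); \textit{J. Math. Sci.}, \textbf{193}, No.~1, 45--54 (2013).
\item A. Eremenko, ``A Markov-type inequality for arbitrary plane continua'', \textit{Proc. Amer. Math. Soc.}, \textbf{135}, 1505--1510 (2007).
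\item A. Jatar and T. W. Ng, ``Smale's mean value conjecture and its dual conjecture for complex polynomials'', arXiv:2608.27047 (2026).
\item C. J. Bishop, L. Carleson, J. B. Garnett, and P. W. Jones, ``Harmonic measures supported on curves'', \textit{Pacific J. Math.}, \textbf{138}, No.~2, 233--236 (1989).
\item S. Pouliasis and T. Ransford, ``On the harmonic measure and capacity of rational lemniscates'', arXiv:1510.08124 (2015).
\item Ch. Pommerenke, ``On the derivative of a polynomial'', \textit{Michigan Math. J.}, \textbf{6}, 373--375 (1959).
\item T. Ransford, \textit{Potential Theory in the Complex Plane}, Cambridge Univ. Press, Cambridge (1995).
\item O. Lehto and K. I. Virtanen, \textit{Quasiconformal Mappings in the Plane}, 2nd ed., Springer, Berlin (1973).
\item L. H\"ormander, \textit{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, Amsterdam (1990).
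\end{enumerate}

\end{document}
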